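\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fb}{\bar f}
\newcommand{\hb}{\bar h}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title{Maximum principle for quasilinear SPDEs:\\ a proof without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the maximum principle of Denis and Matoussi for local
solutions of quasilinear parabolic SPDEs with measurable coefficients. Moser's
iteration is replaced by It\^o's formula for a convex function with a vertical
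asymptote, together with one stopping time. The proof works on every bounded open
set, for moments of every positive order, and under the usual parabolicity
condition. We also show that the endpoint $\theta=0$ of the integrability
condition on the data, which the original statement allows, has to be excluded.
\end{abstract}

\section{Introduction}

A maximum principle bounds a solution of a parabolic equation by its values on
the parabolic boundary and by the size of the data. For deterministic quasilinear
equations with measurable coefficients, such a bound is due to Aronson and Serrin
\cite{AS}. Denis, Matoussi and Stoica \cite{DMS1,DMS2} obtained a stochastic
version by Moser's iteration. Denis and Matoussi \cite{DM} extended it to
time-dependent operators and infinite-dimensional noise, that is, to the equation
\begin{equation}\label{spde}
\begin{split}
du_t={}&\Big(\dive\big[a(t,x)\nabla u_t+g(t,x,u_t,\nabla u_t)\big]
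+f(t,x,u_t,\nabla u_t)\Big)dt\\
&+\sum_{j\ge1}h_j(t,x,u_t,\nabla u_t)\,dB^j_t,\qquad u_0=\xi,
\end{split}
\end{equation}
on a bounded open set $\cO\subset\R^d$. The purpose of this note is to give a
simpler proof of their main result, \cite[Theorem 18]{DM}. It reads as follows;
the hypotheses and the norms are detailed in Section \ref{prelim}.

\begin{Th}\label{intro}
Let $0<\theta<1$ and $p>0$. Let $u$ be a local solution of \eqref{spde} which is
dominated on the lateral boundary by a real It\^o process
$M_t=m+\int_0^tb_s\,ds+\sum_j\int_0^t\sigma_{j,s}\,dB^j_s$. Then, for every $T>0$,
\begin{equation}\label{main}
\begin{split}
E\|(u-M)^+\|_{\infty,\infty;T}^p\le k\,E\Big[&\|(\xi-m)^+\|_\infty^p
+\big(\|(f^M-b)^+\|^*_{\theta;T}\big)^p\\
&+\big(\||g^M|^2\|^*_{\theta;T}\big)^{p/2}
+\big(\||h^M-\sigma|^2\|^*_{\theta;T}\big)^{p/2}\Big],
\end{split}
\end{equation}
where $f^M(t,x)=f(t,x,M_t,0)$, $g^M$ and $h^M$ are defined likewise, and $k$
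depends only on $p$, $\theta$, $T$ and the structure constants.
\end{Th}

In \cite{DM} it is assumed that $p\ge2$ and that
$\alpha+\beta^2/2+72\beta^2<\lambda$, where $\alpha,\beta$ are Lipschitz constants
and $\lambda$ is the ellipticity constant. The proof there also uses a Lipschitz
boundary. We need only $\alpha+\beta^2/2<\lambda$, and nothing about
$\partial\cO$. On the other hand, the statement in \cite{DM} includes $\theta=0$.
For that value \eqref{main} is false, already for the deterministic heat equation
(Proposition \ref{zero}). So Theorem \ref{intro} covers the whole range in which
the original statement holds.

The proof in \cite{DM} constructs the solution with zero boundary values from the
Green function, bounds it by the iteration of \cite{DMS1}, and transfers the bound
to $u$ by a comparison theorem. The simplest proof of such a bound that we know is
that of Dareiotis and Gerencs\'er \cite{DG1}, written for linear equations with
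zero boundary values. The removal of the term $72\beta^2$ and the range $p>0$ are
due to them in that setting. They approximate by bounded data, prove It\^o's
formula for all powers of the solution, and run Moser's iteration with the
inequalities of Davis and Lenglart at each step; a separate estimate starts the
iteration. Stochastic versions of De Giorgi's iteration were developed by Hsu, Wang
and Wang \cite{HWW}, Qiu \cite{Q}, and Dareiotis and Gerencs\'er \cite{DG2}.

Our proof has no iteration. We put $v=u-M$ and consider
\[
w=(2-v/\ell)^{-n}-1\quad\text{on }\{v>\ell\},\qquad w=0\quad\text{elsewhere}.
\]
For a suitable $n$, the error terms in It\^o's formula for $\int w^2dx$ grow no
faster than the power of $w$ that the energy controls. Hence, until the energy
reaches $1$, they are bounded by the norm of the data on $\{v>\ell\}$. Optional
stopping then bounds the probability that the energy reaches $1$. If it does not,
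$v$ cannot exceed the asymptote $2\ell$. This gives an inequality between the tails
of $\sup v$ at the levels $\ell$ and $2\ell$, and \eqref{main} follows by
integration in $\ell$. We use no existence theory, comparison theorem or
Burkholder--Davis--Gundy inequality, and no result of the papers cited above.

The ingredients have well-known sources. Singular test functions appear in the
elliptic maximum principle \cite[Theorem 8.16]{GT}, and singular functionals keep
solutions of the thin film equation from crossing a level \cite{BF}. Tilli \cite{T}
replaced De Giorgi's iteration by a differential inequality for elliptic equations.
Our stopping argument is the one behind Lenglart's inequality \cite{L}; a close
variant is used at each step of the iteration in \cite{DG2}, where convex functions
of the solution are also tested. The passage from tails to moments is the
good-$\lambda$ method of Burkholder and Gundy, see \cite{B}. It\^o formulas for the
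positive part are in \cite{K,DMS2,DM}, and the first step of our proof of Lemma
\ref{ito} is the usual mollification, as in \cite{DG2}. What we have not found in
the literature is the use of a single barrier to obtain the bound on the supremum.

Section \ref{prelim} fixes the notation and the hypotheses. Section \ref{secito}
establishes It\^o's formula in the form we need, and Section \ref{secmax} proves the
maximum principle. The Appendix contains two elementary lemmas and the
counterexample for $\theta=0$.

\section{Preliminaries}\label{prelim}

\subsection{$L^{p,q}$-spaces}

We fix $T>0$. The scalar product and norm of $L^2(\cO)$ are $(\cdot,\cdot)$ and
$\|\cdot\|$. For $r,q\in[1,\infty]$, we write $\|\cdot\|_{r,q;t}$ for the norm of
$L^{r,q}=L^q(0,t;L^r(\cO))$. Let $2^*=2d/(d-2)$ if $d\ge3$, let $2^*$ be a fixed
number in $(2,\infty)$ if $d=2$, and let $2^*=\infty$ if $d=1$. Sobolev's inequality
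reads $\|y\|_{2^*}\le c_S\|\nabla y\|$ for $y\in H^1_0(\cO)$. Put
$\mu=2^*/(2^*-2)$, with $\mu=1$ if $d=1$; thus $\mu=d/2$ for $d\ge3$. The norms of
\cite{DM} are
\[
\|y\|_{\#;t}=\|y\|_{2,\infty;t}\vee\|y\|_{2^*,2;t}
\]
and, for $0\le\theta<1$,
\[
\|F\|^*_{\theta;t}=\inf\Big\{\sum_i\|F^i\|_{r_i,q_i;t}\ :\
F=\sum_iF^i,\quad \frac{\mu}{r_i}+\frac1{q_i}=1-\theta\Big\},
\]
the sums being finite. The second norm is monotone in $|F|$ and in $t$, and
\begin{equation}\label{linf}
\|F\|^*_{\theta;t}\le\|F\|_{\infty,\frac1{1-\theta};t}.
\end{equation}
Except in Subsection \ref{seczero}, $\theta\in(0,1)$ is fixed and
\[
n=\mu/\theta,\qquad \kappa=1+1/n.
\]
The next lemma is H\"older's inequality; the exponents are checked in the Appendix.

\begin{Le}\label{holder}
For measurable functions $F$ and $y$,
\[
\int_0^t\!\int_\cO|F|\,|y|^{2\kappa}\,dx\,ds\le
\|F\|^*_{\theta;t}\,\|y\|_{\#;t}^{2\kappa}.
\]
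\end{Le}

\subsection{Hypotheses and definitions}

The $B^j$ are independent Brownian motions on a filtered probability space
$(\Omega,\cF,(\cF_t),P)$ satisfying the usual conditions. The matrix $a$ is
measurable and bounded, and $a\zeta\cdot\zeta\ge\lambda|\zeta|^2$ for all
$\zeta\in\R^d$. The functions $f,g,h$ of $(t,\omega,x,y,z)$ are predictable, with
values in $\R$, $\R^d$ and $l^2$. We denote by $f^0,g^0,h^0$ their values at
$y=0$, $z=0$.

\medskip\noindent\textbf{Assumption (H).} There are constants $C,\alpha,\beta\ge0$
with $\alpha+\beta^2/2<\lambda$ such that, uniformly in $(t,\omega,x)$,
\begin{align*}
|f(y,z)-f(y',z')|&\le C|y-y'|+C|z-z'|,\\
|g(y,z)-g(y',z')|&\le C|y-y'|+\alpha|z-z'|,\\
|h(y,z)-h(y',z')|&\le C|y-y'|+\beta|z-z'|.
\end{align*}

\noindent\textbf{Assumption (D).} The variables $\xi\in L^2(\cO)$ and $m\in\R$ are
$\cF_0$-measurable, the processes $b$ and $\sigma$ are progressively measurable,
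and almost surely
\[
\|f^0\|^*_{\theta;T}+\||g^0|^2\|^*_{\theta;T}+\||h^0|^2\|^*_{\theta;T}
+\int_0^T\big(|b_s|+|\sigma_s|^2\big)ds<\infty .
\]

Assumption (D) is weaker than the moment conditions of \cite[Theorem 18]{DM}. The
\emph{structure constants} are $d,2^*,|\cO|,\lambda,\alpha,\beta$ and $C$. The letter
$c$ denotes a constant that depends only on them and on $\theta$ and $T$.

Let $\cH$ be the space of predictable $H^1_0(\cO)$-valued processes $y$ such that
$E(\|y\|^2_{2,\infty;T}+\|\nabla y\|^2_{2,2;T})<\infty$. Let $\cH_{loc}$ be the space of
predictable $H^1_{loc}(\cO)$-valued processes with the same property on each compact
subset of $\cO$.

\begin{Def}\label{sol}
A \emph{local solution} is a process $u\in\cH_{loc}$ such that, for each
$\varphi\in C_c^\infty(\cO)$ and $dt\otimes P$-almost everywhere,
\[
(u_t,\varphi)=(\xi,\varphi)
+\int_0^t\big[(f,\varphi)-(a\nabla u+g,\nabla\varphi)\big]ds
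+\sum_j\int_0^t(h_j,\varphi)\,dB^j_s,
\]
where $f,g,h$ are evaluated at $(s,x,u_s,\nabla u_s)$. It is \emph{dominated by $M$
on the lateral boundary} if $(u-M)^+\in\cH$.
\end{Def}

The definition in \cite{DM} uses test functions $\chi(t)\varphi(x)$. It gives the
identity above after an integration by parts in time.

\subsection{The equation for $u-M$}

From now on (H) and (D) hold, $u$ is a local solution, $v=u-M$ and $v^+\in\cH$. In
the sense of Definition \ref{sol},
\begin{equation}\label{eqv}
dv_t=(\dive J+\fb)\,dt+\sum_j\hb_j\,dB^j_t,\qquad v_0=\xi-m,
\end{equation}
where $J=a\nabla v+g(u,\nabla v)$, $\fb=f(u,\nabla v)-b$ and
$\hb=h(u,\nabla v)-\sigma$. Set
\[
F_1=(f^M-b)^+,\qquad F_2=|g^M|^2+|h^M-\sigma|^2,\qquad
2\nu=\lambda-\alpha-\beta^2/2>0 .
\]
We compare the coefficients at $(u,\nabla v)$ with their values at $(M,0)$.
Assumption (H) and Young's inequality give
\begin{equation}\label{structure}
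\fb\le F_1+C|v|+C|\nabla v|,\qquad
\tfrac12|\hb|^2-J\cdot\nabla v\le-\nu|\nabla v|^2+c\,(v^2+F_2).
\end{equation}

Almost surely $M$ is bounded on $[0,T]$, and $f^0,|g^0|^2,|h^0|^2$ are integrable by
Lemma \ref{holder} with $y=1$. So $\fb\in L^{1,1}$ and $J,\hb\in L^{2,2}$ locally in
$\cO$. On $\{v>0\}$ we have $v=v^+$ and $\nabla v=\nabla v^+$. Hence, almost surely
and on the whole of $[0,T]\times\cO$,
\begin{equation}\label{integ}
\1_{\{v>0\}}\fb,\ \ v^+\fb\in L^{1,1};\qquad
\1_{\{v>0\}}J,\ \ \1_{\{v>0\}}\hb\in L^{2,2};\qquad
v^+\hb\in L^{1,2}.
\end{equation}
Here $v^+f^0$ is integrable by Lemma \ref{holder} with $y=1+v^+$. The products $v^+b$
and $v^+\hb$ are controlled because $v^+\in L^{2,\infty}$.

\section{It\^o's formula for the positive part}\label{secito}

\begin{Le}\label{ito}
Let $\gamma:\R\to[0,\infty)$ be bounded, zero on $(-\infty,0]$, and continuous except
at finitely many points. Put $\Phi(r)=\int_0^r(r-s)\gamma(s)\,ds$ and write
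$\Phi''=\gamma$. Then, $dt\otimes P$-almost everywhere,
\begin{equation}\label{itoineq}
\int_\cO\Phi(v_t)\,dx\le\int_\cO\Phi(v_0)\,dx+\int_0^t\!\int_\cO D\,dx\,ds+N_t,
\end{equation}
where
\[
D=\Phi'(v)\fb+\Phi''(v)\big(\tfrac12|\hb|^2-J\cdot\nabla v\big),\qquad
N_t=\sum_j\int_0^t\big(\Phi'(v_s),\hb_{j,s}\big)\,dB^j_s .
\]
The process $N$ is a continuous local martingale.
\end{Le}

\begin{proof}
The bracket of $\sum_j\int_0^\cdot(G_{j,s},1)\,dB^j_s$ is at most $\|G\|^2_{1,2;T}$. So
$N$ is well defined by \eqref{integ}. Moreover, such integrals converge uniformly in
$t$, in probability, whenever their integrands converge almost surely in $L^{1,2}$.
This justifies all the limits of stochastic integrals below.

Suppose first that $\gamma$ is continuous with compact support, so that $\Phi'$ and
$\Phi''$ are bounded and continuous. We claim that for $\phi\in C_c^\infty(\cO)$,
$dt\otimes P$-almost everywhere,
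\begin{equation}\label{local}
\begin{split}
(\Phi(v_t),\phi)=(\Phi(v_0),\phi)&+\int_0^t(D_s,\phi)\,ds
-\int_0^t\big(\Phi'(v_s)J_s,\nabla\phi\big)\,ds\\
&+\sum_j\int_0^t\big(\Phi'(v_s)\hb_{j,s},\phi\big)\,dB^j_s .
\end{split}
\end{equation}
Let a superscript $\delta$ denote convolution in $x$ with a mollifier of small radius
$\delta$. By \eqref{eqv}, for $x\in\supp\phi$ the process $v^\delta(x)$ agrees almost
everywhere with a real It\^o process, with drift $(\dive J^\delta+\fb^\delta)(x)$ and
diffusion coefficient $\hb^\delta(x)$. Apply the one-dimensional It\^o formula to
$\Phi$ of this process, multiply by $\phi(x)$, and integrate in $x$ by the ordinary
and stochastic Fubini theorems. An integration by parts in the divergence term gives
\eqref{local} for the mollified functions. As $\delta\to0$, almost surely on
$[0,T]\times\supp\phi$, $\fb^\delta$ converges in $L^1$, and
$v^\delta,\nabla v^\delta,J^\delta,\hb^\delta$ converge in $L^2$. Since $\Phi'$ and
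$\Phi''$ are bounded and continuous, \eqref{local} follows.

By \eqref{integ}, $D\in L^{1,1}$ and $\Phi'(v)J,\Phi'(v)\hb\in L^{2,2}$. Hence
\eqref{local} extends to all bounded $\phi\in H^1_0(\cO)$, by approximating $\phi$ in
$H^1_0(\cO)$ and almost everywhere by uniformly bounded test functions. Lemma
\ref{cutoff} of the Appendix provides non-random $\phi_i\in H^1_0(\cO)$ with
$0\le\phi_i\le1$, such that $\phi_i\to1$ almost everywhere on $\{v>0\}$ and
$E\|v^+\nabla\phi_i\|^2_{2,2;T}\to0$. For $\phi=\phi_i$, the term containing
$\nabla\phi$ is at most
\[
\|\gamma\|_\infty\,\|\1_{\{v>0\}}J\|_{2,2;T}\,\|v^+\nabla\phi_i\|_{2,2;T}
\]
in absolute value, so it tends to $0$ in probability. The initial term is at most
$\int\Phi(v_0)\,dx$, and the other terms converge by dominated convergence. This
proves \eqref{itoineq} for such $\gamma$.

A general $\gamma$ is the pointwise limit of a uniformly bounded sequence of
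functions of the kind just treated. The corresponding $\Phi$, $\Phi'$, $\Phi''$ are
dominated by fixed multiples of $(r^+)^2$, $r^+$, $\1_{\{r>0\}}$. By \eqref{integ},
dominated convergence applies to every term of \eqref{itoineq}.
\end{proof}

\section{Maximum principle for local solutions}\label{secmax}

\subsection{The barrier}

Since Lemma \ref{ito} requires a bounded second derivative, we replace the barrier
by its tangent just before the asymptote. For $1<\rho<2$, let $\psi=\psi_\rho$ be
given by
\[
\psi(r)=0\quad(r\le1),\qquad \psi(r)=(2-r)^{-n}-1\quad(1\le r\le\rho),
\]
and by the tangent line at $\rho$ for $r\ge\rho$. This function is convex and
Lipschitz, and $\psi_\rho(2)\to\infty$ as $\rho\uparrow2$. At the points $1$ and $\rho$,
derivatives are taken from the left. The function $\Phi=\psi^2$ is of the type
considered in Lemma \ref{ito}, with $\Phi''=2\psi'^2+2\psi\psi''\ge2\psi'^2$.

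\begin{Le}\label{barrier}
For $r>1$, and with $c$ independent of $\rho$,
\[
\Phi(r)+r\Phi'(r)+r^2\Phi''(r)\le c\,(1+\psi(r))^{2\kappa}.
\]
\end{Le}

\begin{proof}
Put $y=1+\psi$. On $(1,\rho]$ we have $r<2$, $\psi'=ny^\kappa$ and
$\psi''=n(n+1)y^{2\kappa-1}$. For $r>\rho$ we have $\psi''=0$ and
$r\psi'(r)=\rho\psi'(\rho)+\psi(r)-\psi(\rho)$. In both cases
$r\psi'\le(2n+1)y^\kappa$ and $r^2\psi\psi''\le4n(n+1)y^{2\kappa}$. As
$\psi\le y^\kappa$, the lemma follows.
\end{proof}

\subsection{Estimate of the tail of the supremum}

We set
\[
S_t=\|v^+\|_{\infty,\infty;t}\in[0,\infty],\qquad
K=\|v_0^+\|_\infty+\|F_1\|^*_{\theta;T}+\big(\|F_2\|^*_{\theta;T}\big)^{1/2}.
\]
We may assume that $K<\infty$ almost surely, since otherwise the right-hand side of
\eqref{main} is infinite.

\begin{Pro}\label{tail}
For all $\ell>0$, $0<\eps<1$ and $t\le T$,
\begin{equation}\label{goodlambda}
P(S_t>2\ell)\le c\,\Big[P(K>\eps\ell)+\eps\,P(S_t>\ell)
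+\eps^{-\frac\theta{1-\theta}}\int_0^tP(S_s>\ell)\,ds\Big].
\end{equation}
\end{Pro}

\begin{proof}
Fix $\rho\in(1,2)$; no constant below depends on it. Put
\[
z=v/\ell,\qquad w=\psi(z)\in\cH,\qquad
F=\big(1+F_1/\ell+F_2/\ell^2\big)\1_{\{v>\ell\}} .
\]

\emph{Step 1: the energy inequality.} We apply Lemma \ref{ito} to
$r\mapsto\Phi(r/\ell)$. The integrand $D$ vanishes on $\{z\le1\}$, and by
\eqref{structure},
\[
D\le\Phi'(z)\big(F_1/\ell+Cz+C|\nabla z|\big)
+\Phi''(z)\big(-\nu|\nabla z|^2+cz^2+cF_2/\ell^2\big).
\]
The two gradient terms add up to at most
\[
2Cw|\nabla w|-2\nu|\nabla w|^2\le-\nu|\nabla w|^2+C^2\nu^{-1}\Phi(z).
\]
Lemma \ref{barrier} therefore gives $D\le-\nu|\nabla w|^2+c_1F(1+w)^{2\kappa}$, for a
constant $c_1$ of the same type as $c$. Define
\[
A_s=c_1\int_0^s\!\int_\cO F\,(1+w)^{2\kappa},\qquad X_s=2A_s+N_s .
\]
These processes are finite by Lemma \ref{holder}, continuous, adapted, and start at
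$0$. On the event $\Omega_0=\{\|v_0^+\|_\infty\le\ell\}\in\cF_0$ we have $w_0=0$, and so
\begin{equation}\label{energy}
\|w_s\|^2+\nu\|\nabla w\|^2_{2,2;s}+A_s\le X_s\qquad\text{for almost every }s .
\end{equation}
By continuity, $0\le A_s\le X_s$ for every $s$ on $\Omega_0$.

\emph{Step 2: stopping.} Let $\tau=\tau_\rho=\inf\{s\le T:X_s\ge1\}$, with
$\inf\emptyset=\infty$. On $\Omega_0$ and up to time $\tau$, we have $0\le A\le X\le1$,
hence $|N|\le1$. Thus $\1_{\Omega_0}N_{\cdot\wedge\tau}$ is a bounded martingale, and
\begin{equation}\label{stop}
P(\Omega_0,\ \tau\le t)\le E[\1_{\Omega_0}X_{\tau\wedge t}]
=2E[\1_{\Omega_0}A_{\tau\wedge t}].
\end{equation}
On $\Omega_0$, \eqref{energy} and Sobolev's inequality give
$\|1+w\|_{\#;\tau\wedge t}\le c$. By Lemma \ref{holder},
\begin{equation}\label{Abound}
A_{\tau\wedge t}\le1\wedge c\,\|F\|^*_{\theta;t}\qquad\text{on }\Omega_0 .
\end{equation}

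To estimate this norm, put $U=\int_0^t\1_{\{S_s>\ell\}}ds$. If $S_t\le\ell$, then $F=0$
on $[0,t]\times\cO$ and $U=0$. In general $\1_{\{v_s>\ell\}}\le\1_{\{S_s>\ell\}}$ almost
everywhere. So on $\{K\le\eps\ell\}$ we get from \eqref{linf}
\[
\|F\|^*_{\theta;t}\le2\eps\,\1_{\{S_t>\ell\}}+U^{1-\theta}
\le3\eps\,\1_{\{S_t>\ell\}}+\eps^{-\frac\theta{1-\theta}}U .
\]
The last inequality is checked separately for $U^{1-\theta}\le\eps$ and
$U^{1-\theta}>\eps$. On $\{K>\eps\ell\}$ we use the bound $1$ in \eqref{Abound}. By
\eqref{stop}, $P(\Omega_0,\ \tau_\rho\le t)$ is then at most the right-hand side of
\eqref{goodlambda}.

\emph{Step 3: the asymptote.} On $\Omega_0\cap\{\tau_\rho>t\}$, \eqref{energy} gives
\[
\psi_\rho(2)^2\,\big|\{(s,x)\in[0,t]\times\cO:v_s(x)>2\ell\}\big|
\le\int_0^t\|w_s\|^2ds\le t .
\]
When $S_t>2\ell$, the set on the left has positive measure. Take a sequence
$\rho\uparrow2$, so that $\psi_\rho(2)\to\infty$. Almost surely on
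$\Omega_0\cap\{S_t>2\ell\}$, we then have $\tau_\rho\le t$ for all but finitely many
$\rho$. By Fatou's lemma,
\[
P(S_t>2\ell)\le P(\Omega_0^c)+\liminf_{\rho\uparrow2}P(\Omega_0,\ \tau_\rho\le t).
\]
Since $\Omega_0^c\subset\{K>\eps\ell\}$, this proves \eqref{goodlambda}.
\end{proof}

\subsection{The maximum principle}

We can now prove Theorem \ref{intro}, which we restate with its hypotheses.

\begin{Th}\label{final}
Let $\cO$ be a bounded open set, $0<\theta<1$ and $p>0$. Assume \textup{(H)} and
\textup{(D)}, and let $u$ be a local solution of \eqref{spde} such that
$(u-M)^+\in\cH$. Then \eqref{main} holds, with $k$ depending only on $p$, $\theta$, $T$
and the structure constants.
\end{Th}

\begin{proof}
For $R>0$ put $e(t)=E(S_t\wedge R)^p\le R^p$. Multiply \eqref{goodlambda} by
$p\ell^{p-1}$ and integrate over $0<\ell<R$. As
$(S_t/2)\wedge R\ge(S_t\wedge R)/2$, we obtain
\[
2^{-p}e(t)\le c\,\eps^{-p}EK^p+c\,\eps\,e(t)
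+c\,\eps^{-\frac\theta{1-\theta}}\int_0^te(s)\,ds .
\]
Fix $\eps$ so that $c\,\eps\le2^{-p-1}$, and absorb the second term on the right.
Gronwall's lemma gives $e(T)\le k\,EK^p$ with $k$ independent of $R$. Letting
$R\to\infty$ yields $ES_T^p\le k\,EK^p$. By the definition of $K$, this is
\eqref{main} after enlarging $k$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{holder}}

By the definition of $\|F\|^*_{\theta;t}$, it suffices to prove the inequality with
$\|F\|_{r,q;t}$ in its place, where $\mu/r+1/q=1-\theta$. The conjugate exponents
satisfy $\mu/r'+1/q'=\mu+\theta=\mu\kappa$. Put $\eta=1/(\kappa q')\in(0,1)$. Since
$1/(2\mu)=1/2-1/2^*$, we have
\[
\frac1{2\kappa r'}=\frac{1-\eta}2+\frac\eta{2^*},\qquad
\frac1{2\kappa q'}=\frac\eta2 .
\]
H\"older's inequality, used first for the product and then to interpolate, gives
\[
\int_0^t\!\int_\cO|F||y|^{2\kappa}
\le\|F\|_{r,q;t}\,\|y\|^{2\kappa}_{2\kappa r',2\kappa q';t}
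\le\|F\|_{r,q;t}\big(\|y\|_{2,\infty;t}^{1-\eta}\,\|y\|_{2^*,2;t}^{\eta}\big)^{2\kappa}.
\]
The expression in parentheses is at most $\|y\|_{\#;t}$. \qed

\subsection{The cut-off sequence}

The cut-off functions of \cite{DM} are built from the distance to $\partial\cO$, and
their gradients are controlled by Hardy's inequality. We build them from the process
itself, so that the boundary plays no role.

\begin{Le}\label{cutoff}
Let $y\in L^2(\Omega\times[0,T];H^1_0(\cO))$. There are $\phi_i\in H^1_0(\cO)$ with
$0\le\phi_i\le1$, such that $\phi_i\to1$ almost everywhere on $\{y\ne0\}$ and
$E\|y\nabla\phi_i\|^2_{2,2;T}\to0$.
\end{Le}

\begin{proof}
Let $W(x)=\big(E\int_0^Ty_s(x)^2ds\big)^{1/2}$. Expand $y=\sum_je_jy_j$, with $(e_j)$
orthonormal in $L^2(\Omega\times[0,T])$, $y_j\in H^1_0(\cO)$ and
$\sum_j\|y_j\|^2_{H^1_0}<\infty$. The functions $(y_1^2+\dots+y_i^2)^{1/2}$ belong to
$H^1_0(\cO)$, have squared norm at most $\sum_j\|y_j\|^2_{H^1_0}$, and increase to $W$.
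Hence $W\in H^1_0(\cO)$ by weak compactness.

Take $\phi_i=1\wedge iW$. It tends to $1$ on $\{W>0\}$, and $y=0$ almost everywhere on
$\{W=0\}$. Finally,
\[
E\|y\nabla\phi_i\|^2_{2,2;T}=\int_\cO W^2|\nabla\phi_i|^2dx
\le\int_{\{0<W<1/i\}}|\nabla W|^2dx\longrightarrow0 . \qedhere
\]
\end{proof}

\subsection{The case $\theta=0$}\label{seczero}

\begin{Pro}\label{zero}
Let $\theta=0$, $p>0$, and let $\cO$ be any nonempty bounded open set. There is no
constant $k$ such that \eqref{main} holds for all smooth solutions of
$\partial_tu=\Delta u+\dive g$ with $u$ and $g=g(t,x)$ smooth and compactly supported
in $(0,T)\times\cO$, and with $M=0$.
\end{Pro}

\begin{proof}
Fix $(t_0,x_0)\in(0,T)\times\cO$ and $V\in C_c^\infty((-1,1)\times\R^d)$ with
$\partial_1V(0,0)=1$. For $j$ larger than some $j_0$, the function
\[
V_j(t,x)=2^{-j}\,V\big(4^j(t-t_0),2^j(x-x_0)\big)
\]
is supported in $(0,T)\times\cO$. For an integer $L\ge1$, let the sums below run over
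$j_0<j\le j_0+L$, and put
\[
u=\sum_j\partial_1V_j,\qquad
g=\Big(\sum_j(\partial_t-\Delta)V_j,\,0,\dots,0\Big).
\]
Then $\partial_tu=\Delta u+\dive g$ and $u(t_0,x_0)=L$. Also
$|g(t,x)|\le c_V\sum_j2^j\1_{\{|t-t_0|<4^{-j}\}}$, where $c_V$ depends only on $V$. By
\eqref{linf},
\[
\||g|^2\|^*_{0;T}\le\int_0^T\|g_t\|^2_\infty\,dt
\le2c_V^2\sum_{i,j}2^{i+j}4^{-(i\vee j)}
=2c_V^2\sum_{i,j}2^{-|i-j|}\le6c_V^2L .
\]
So \eqref{main} would give $L^p\le k\,(6c_V^2L)^{p/2}$ for every $L$, which is
impossible.
\end{proof}

These examples satisfy all the hypotheses of \cite[Theorem 18]{DM} with $\theta=0$,
$a=I$ and $C=\alpha=\beta=0$.

\end{document}
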